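\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Nz}{\mathbb{N}_0}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Qnr}{\mathbb{Q}_p^{\mathrm{nr}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\He}{\operatorname{He}}
\newcommand{\MO}{\operatorname{O}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\PIV}{$\mathrm{P}_{\mathrm{IV}}$}

\begin{document}
\title{Irreducibility and Galois groups of generalized Okamoto polynomials}
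\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized Okamoto polynomials form the two-parameter family of Hermite Wronskians behind one of the two classes of rational solutions of the Painlev\'e IV equation. We prove that all but finitely many of them are irreducible over $\Q$, once the factor $x$ is removed in odd degree. We also prove that, as polynomials in $x^2$ (in $x^4$ for self-conjugate partitions), all but finitely many have alternating or symmetric Galois group. Both results follow from a rigidity theorem: a Galois-equivariant function of small height on the poles of the rational solution is a rational expression of small degree in the position of the pole and its free Laurent coefficient. The proof combines ramification at large primes with a zero estimate for the Painlev\'e vector field and the simple connectivity of the affine plane.
\end{abstract}

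\maketitle

\section{Introduction}

In this paper we determine the factorization over $\Q$ of all but finitely many generalized Okamoto polynomials. These are the monic polynomials
\begin{equation}\label{eq:Qdef}
Q_{\ell_1,\ell_2}\;\propto\;\Wr[\He_1,\He_4,\dots,\He_{3\ell_1-2},\He_2,\He_5,\dots,\He_{3\ell_2-1}],\qquad \ell_1,\ell_2\geq0,
\end{equation}
where $\He_m$ is the monic Hermite polynomial for the weight $e^{-x^2/2}$. A typical member of the family is
\[
Q_{1,3}=x^{10}-5x^8-10x^6+50x^4-75x^2-25 .
\]
Some structure is forced by symmetry. We can always write $Q_{\ell_1,\ell_2}$ as $q(x^e)$ or $x\,q(x^e)$, where $e=4$ if $\ell_2=2\ell_1$ or $\ell_1=2\ell_2+1$, and $e=2$ otherwise. Our main results, Theorems \ref{thm:irr} and \ref{thm:gal}, state that \emph{for all but finitely many pairs $(\ell_1,\ell_2)$, the polynomial $q(x^e)$ is irreducible over $\Q$ and the Galois group of $q$ contains the alternating group}. Exceptions do occur, since $Q_{0,1}=x^2-1$, and we do not determine the finite list of them.

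The polynomials \eqref{eq:Qdef} were introduced by Noumi and Yamada \cite{NY}, extending work of Okamoto \cite{Ok86}, as tau functions of the fourth Painlev\'e equation \PIV. G\'omez-Ullate, Grandati and Milson \cite{GGM} described them by cyclic chains of Maya diagrams and found their pseudo-Wronskian representations of minimal order, and we use that description throughout. The zeros, which are the poles of the rational solutions, have received much attention. They are simple \cite{FOU,NY} and form very regular patterns \cite{Cl}. Their large-degree behaviour has been analysed \cite{BM}, and the real and imaginary ones have been counted \cite{RS}.

Much less is known about the zeros as algebraic numbers. The model result is Schur's theorem on the irreducibility of the classical Hermite polynomials \cite{Schur}. Among the other classical families, Deng has recently proved the irreducibility conjecture for Legendre polynomials \cite{Deng}, and Jacobi polynomials are studied in \cite{ND}. For Hermite Wronskians, Grosu and Grosu \cite{GG} proved irreducibility, up to a power of $x$, for the partitions $(m,1)$ and $(m,2)$, and for $(m,m)$ when $m+1$ is a square. On the Painlev\'e side, Roberts \cite{Rob} computed the discriminants of the Okamoto and related polynomials and found that they have only small prime factors. This raises the question of the degrees and Galois groups of the lightly ramified fields that they define. Roffelsen \cite{Rof} proved that the nonzero roots of the Yablonskii--Vorob'ev polynomials are irrational. We know of no earlier irreducibility theorem for the family \eqref{eq:Qdef}.

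The difficulty is one of scale. If $h=\max(\ell_1,\ell_2)$, the degree is of order $h^2$, while the ramified primes are $O(h)$. There is therefore no ramified prime comparable with the degree, as there is in Schur's argument. We use all the primes of size about $h$ together. Their ramification forces the logarithmic derivative of any factor to satisfy an algebraic equation of very small degree over the phase space of \PIV. The covering defined by this equation turns out to be unramified, hence trivial, and this makes the factor or its cofactor very small. The first step uses interpolation determinants in the manner of Laurent \cite{Lau} and a zero estimate in the manner of Nesterenko \cite{Nes}. The geometric input is Okamoto's description of the poles \cite{Ok79} and the absence of invariant divisors, due to Noumi and Okamoto \cite{NO}. We prove what we need of both.

Section \ref{sec:def} recalls the Maya diagrams and the Painlev\'e system attached to \eqref{eq:Qdef}. Section \ref{sec:zeros} locates the zeros in the complex and $p$-adic absolute values. Section \ref{sec:rigid} states and proves the rigidity theorem. The last two sections apply it to irreducibility and to Galois groups.

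\section{Definitions and preliminaries}\label{sec:def}

A \emph{Maya diagram} is a set $M\subset\Z$ that is bounded above and whose complement, the set of \emph{gaps}, is bounded below. Up to translation it is the same thing as a partition $\lambda$, where $\lambda_i$ counts the gaps below the $i$-th largest element. The hook lengths of $\lambda$ are the positive differences between an element and a gap.

\begin{definition}
Translate $M$ so that it contains all negative integers. We write $W_M$ or $W_\lambda$ for the monic multiple of $\Wr[\He_m: m\in M,\ m\ge0]$. It does not depend on the translation \cite[Theorem 3.1]{GGM}.
\end{definition}

Let $C_j$ be the class of products of $j$ disjoint transpositions in the symmetric group $S_{|\lambda|}$. Let $\omega_\lambda(C_j)=|C_j|\chi^\lambda(C_j)/\chi^\lambda(1)\in\Z$ be the central character. By \cite[Theorem 4.2]{BDS},
\begin{equation}\label{eq:char}
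W_\lambda(x)=\sum_j(-1)^j\,\omega_\lambda(C_j)\,x^{|\lambda|-2j}.
\end{equation}
So $W_\lambda\in\Z[x]$ is even or odd, and its zeros have modulus at most $2|\lambda|$, because $|\omega_\lambda(C_j)|\le|\lambda|^{2j}$. Conjugating $\lambda$ multiplies $\omega_\lambda(C_j)$ by $(-1)^j$, and $\omega_\lambda(C_1)$ is the sum of the contents of $\lambda$.

\begin{definition}
We call $M$ a \emph{$p$-core} if $M-p\subset M$. The $p$-core of an arbitrary diagram is obtained by moving elements $m$ into gaps $m-p$ for as long as possible. Each move lowers $|\lambda|$ by $p$.
\end{definition}

Up to translation, the $3$-cores are the diagrams
\[
\MO(\ell_1,\ell_2)=\Z_{<0}\cup\{3j+1:0\le j<\ell_1\}\cup\{3j+2:0\le j<\ell_2\}.
\]
For $M=\MO(\ell_1,\ell_2)$ we put $Q=W_M=Q_{\ell_1,\ell_2}$ and $h=\max(\ell_1,\ell_2)$. We let $Z$ be the set of zeros of $Q$, and $Z^*=Z\setminus\{0\}$. The degree of $Q$ is
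\begin{equation}\label{eq:deg}
n=\ell_1^2-\ell_1\ell_2+\ell_2^2+\ell_2,\qquad \tfrac34h^2\le n\le h^2+h .
\end{equation}
The letters $c$ and $C$ denote positive absolute constants that may change from line to line.

\subsection{The Painlev\'e system}
For a $3$-core $M\supset\Z_{<0}$, the set $(M+3)\setminus M$ consists of the \emph{first gaps} $k_0,k_1,k_2$ of the three residue classes, taken in any order. Adding them one at a time gives $3$-cores $M=M_0,M_1,M_2$ and $M_3=M+3$. Put $k_3=k_0+3$ and
\[
W_i=W_{M_i},\qquad U_i=\frac{x^2}4+|M_i\cap\Nz|-2(\log W_i)'',\qquad w_i=-\frac x2+\Big(\log\frac{W_{i+1}}{W_i}\Big)'.
\]
Crum's theorem \cite{Crum} says that $e^{-x^2/4}W_{i+1}/W_i$ is an eigenfunction of $-D_x^2+U_i$ with eigenvalue $k_i+\frac12$. Thus
\begin{equation}\label{eq:ric}
w_i'+w_i^2=U_i-k_i-\tfrac12,\qquad -w_i'+w_i^2=U_{i+1}-k_i-\tfrac12 .
\end{equation}
Set $a_i=k_{i+1}-k_i$, and from now on read indices modulo $3$. Eliminating the potentials as in \cite{VS}, we find that the functions
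\[
f_i=-w_i-w_{i+1}=x+\big(\log (W_i/W_{i+2})\big)'
\]
solve the symmetric form of \PIV,
\begin{equation}\label{eq:piv}
f_i'=f_i(f_{i+1}-f_{i+2})+a_i,\qquad f_0+f_1+f_2=3x .
\end{equation}
The $a_i$ are integers with sum $3$, and none of them is divisible by $3$.

The next statement is a qualitative form of the discriminant formulas in \cite{Rob}.

\begin{prop}\label{prop:sqf}
Let $p$ be an odd prime.
\begin{enumerate}
\item[(a)] If $W_0,W_1,W_2$ are squarefree modulo $p$, so is their product.
\item[(b)] If $M$ is both a $3$-core and a $p$-core, then $W_M$ is squarefree modulo $p$.
\end{enumerate}
\end{prop}
\begin{proof}
Equations \eqref{eq:ric} and \eqref{eq:piv} can be reduced modulo $p$. At a common zero of $W_i$ and $W_{i+1}$, the function $w_i$ would be regular and $U_i$ would have a pole, contrary to \eqref{eq:ric}. This proves (a).

For (b) we use induction on $|\lambda|$, and assume $|\lambda|>0$. Let $m$ be the largest element of $M$ and $m'$ its least gap. The diagrams
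\[
M_0=M\setminus\{m\},\qquad M_1=M_0\cup\{m'\},\qquad M_2=M\cup\{m'\}
\]
are $3$-cores and $p$-cores with smaller partitions. They form a chain as above, in which $a_0=m-m'$ is prime to $p$. By induction and (a), $W_0W_1W_2$ is squarefree modulo $p$.

By Jacobi's identity, the Wronskian of the eigenfunctions $e^{-x^2/4}W_M/W_0$ and $e^{-x^2/4}W_1/W_0$ is a nonzero multiple of $e^{-x^2/2}W_2/W_0$. Its derivative is a nonzero multiple of their product. Comparing leading coefficients gives
\[
W_MW_1=f_0W_0W_2 .
\]
Modulo $p$, the function $f_0$ has a simple pole at each zero of $W_0W_2$, so it is enough to show that its zeros are simple. At a zero of $f_0$ where $W_1\ne0$, equation \eqref{eq:piv} gives $f_0'=a_0$. At a zero where $W_1=0$, the function $f_1-f_2$ has a simple pole with residue $2$, and \eqref{eq:piv} gives $f_0'=-a_0$.
\end{proof}

From now on $M=\MO(\ell_1,\ell_2)$ with $h$ large, and $(k_0,k_1,k_2)=(0,3\ell_1+1,3\ell_2+2)$. Thus $W_0=Q$ and $|a_i|\le Ch$. We put
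\[
k=\max(k_1,k_2)\in\{3h+1,3h+2\},\qquad P=W_0W_1W_2,\qquad N=\deg P .
\]
The hook lengths of $M_0,M_1,M_2$ are at most $3h+1$. Hence $n\le N\le Ch^2$, and $P$ is squarefree modulo every prime $p>3h+2$. In particular its complex zeros are simple.

Expand \eqref{eq:ric} with $i=0$ at $\xi\in Z$. Since $U_0$ has no residue, $w_0$ has no constant term, and then $U_0$ has no linear term. This gives the familiar relation
\begin{equation}\label{eq:locus}
\sum_{\eta\in Z\setminus\{\xi\}}(\xi-\eta)^{-3}=\xi/8 .
\end{equation}

\subsection{Coordinates at the poles}
Let $R=\C[x,u_0,u_1]$ and $u_2=3x-u_0-u_1$. Let $\partial$ be the derivation of $R$ with
\[
\partial x=1,\qquad \partial u_i=u_i(u_{i+1}-u_{i+2})+a_i .
\]
The substitution $u_i=f_i(x)$ turns $\partial$ into $d/dx$. For each $i$, Okamoto's coordinates $(t,b)$ are defined by
\[
u_i=1/t,\qquad u_{i+2}=-a_{i+2}t+bt^2 .
\]
A direct calculation gives
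\begin{equation}\label{eq:chart}
\begin{aligned}
\partial t&=1-3xt-(a_i+2a_{i+2})t^2+2bt^3,\\
\partial b&=-a_{i+2}(a_i+a_{i+2})+3xb+2(a_i+2a_{i+2})bt-3b^2t^2 .
\end{aligned}
\end{equation}
At a zero $\xi$ of $W_i$, the residues of $f_i,f_{i+1},f_{i+2}$ are $1,-1,0$. Then \eqref{eq:piv} forces $f_{i+2}(\xi)=0$ and $f_{i+2}'(\xi)=-a_{i+2}$. So along the solution $t$ vanishes at $\xi$ and $b$ is regular there. We write $b_\xi$ for its value.

We normalize the Hamiltonian as
\[
H=\tfrac13\big(u_0u_1u_2+a_1u_0-a_0u_1-x^3-(a_1-a_0)x\big).
\]
For $i=1,2$ it is a polynomial in $x,t,b$. For $i=0$,
\[
3H=3/t-b-x^3-(2a_0+a_1+3a_2)x+O(t).
\]
Since $f_i=x+O(1/x)$ and $\sum f_i=3x$, the function $H(x,f_0,f_1)$ vanishes at infinity. Hence $H(x,f_0,f_1)=Q'/Q$. Near $\xi\in Z$ we have $1/t=(x-\xi)^{-1}+\frac32\xi+O(x-\xi)$, and comparing constant terms gives
\begin{equation}\label{eq:b}
b_\xi=-3\sum_{\eta\in Z\setminus\{\xi\}}\frac1{\xi-\eta}-\xi^3+\big(\tfrac92-2a_0-a_1-3a_2\big)\xi .
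\end{equation}
The cyclic shifts of this formula hold for the zeros of $W_1$ and $W_2$.

Solving \eqref{eq:chart} in powers of $y=x-x_0$, with $t=0$ and $b=b_0$ at $y=0$, defines homomorphisms
\[
\iota_i:R\to\C[x_0,b_0]((y))
\]
that take $\partial$ to $d/dy$. At $(x_0,b_0)=(\xi,b_\xi)$ they give the Laurent expansions along our solution. Assign the weights $1,-1,3$ to $x,t,b$, and $1,3$ to $x_0,b_0$. By \eqref{eq:chart}, $\partial$ raises weights by at most $1$. Therefore
\begin{equation}\label{eq:weight}
\text{the coefficient of $y^j$ in $\iota_iG$ has weight at most $\deg G+j$.}
\end{equation}

\subsection{Heights}
Fix an extension to $\Qb$ of each absolute value $|\cdot|_v$ of $\Q$, and write $|z|_p=p^{-v_p(z)}$. Let $\Qnr$ be the maximal unramified extension of $\Q_p$. We use $\langle\cdot\rangle$ for the average over $\sigma\in\Gal(E/\Q)$, where $E$ is any Galois number field containing the numbers involved. The product formula reads $\langle\sum_v\log|\sigma z|_v\rangle=0$ for $z\ne0$. The \emph{height} of a finite family $\varphi=(\varphi_j)$ of algebraic numbers is
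\[
\hgt(\varphi)=\Big\langle\sum_v\log\|\sigma\varphi\|_v\Big\rangle,\qquad \|\varphi\|_v=\max\big(1,\max_j|\varphi_j|_v\big).
\]

\section{The zeros at finite and infinite places}\label{sec:zeros}

We begin with a congruence. Grosu and Grosu \cite{GG} proved a version of it for Wronskians whose indices are distinct modulo $p$, and a related periodicity of the Okamoto solutions was observed in \cite{JR}. The proof is a standard argument from block theory.

\begin{prop}\label{prop:cong}
Let $p$ be an odd prime and $\kappa$ the $p$-core of $\lambda$, with $|\lambda|=|\kappa|+pw$. Then
\[
W_\lambda\equiv x^{pw}W_\kappa \pmod p .
\]
\end{prop}
\begin{proof}
Partitions with the same size and the same $p$-core have congruent central characters \cite[6.1.21]{JK}. So we may assume that $\lambda$ is $\kappa$ with $pw$ boxes added to its first row. Let $g$ be a product of $w$ disjoint $p$-cycles on the last $pw$ letters. The Murnaghan--Nakayama rule gives $\chi^\lambda(gu)=\chi^\kappa(u)$ for $u\in S_{|\kappa|}$.

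The $p$-group generated by the $w$ cycles commutes with $gu$ and acts on $C_j$ by conjugation. As $p$ is odd, its fixed points are the elements of $C_j\cap S_{|\kappa|}$. Hence, modulo $p$,
\[
\omega_\lambda(C_j)\chi^\kappa(u)=\sum_{\tau\in C_j}\chi^\lambda(\tau gu)\equiv\sum_{\tau\in C_j\cap S_{|\kappa|}}\chi^\kappa(\tau u)=\omega_\kappa(C_j)\chi^\kappa(u),
\]
where $\omega_\kappa(C_j)=0$ if $2j>|\kappa|$. Choose $u$ so that its cycle lengths are the diagonal hook lengths of $\kappa$. Then $\chi^\kappa(u)=\pm1$, and \eqref{eq:char} finishes the proof.
\end{proof}

\begin{example}
The partition of $Q_{1,3}$ is $(5,3,1,1)$. Its $5$-core is empty, and indeed $Q_{1,3}\equiv x^{10}$ modulo $5$.
\end{example}

\begin{cor}\label{cor:units}
Let $p\ge5$ be prime.
\begin{enumerate}
\item[(a)] At most $p^2$ zeros of each $W_i$ are $p$-adic units. They have distinct residues and lie in $\Qnr$.
\item[(b)] If $p$ is large and $k$ is at distance at least $p/4$ from $p\Z$, then at least $cp^2$ zeros of $Q$ are units.
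\end{enumerate}
\end{cor}
\begin{proof}
Passing to the $p$-core preserves inclusions and commutes with translations. So the $p$-core $\kappa$ of a $3$-core is again a $3$-core, a fact due to Olsson \cite{Ol}. No hook length of $\kappa$ lies in $3\Nz+p\Nz$. All of them are therefore less than $2p$, and $|\kappa|\le p^2$. Part (a) now follows from Propositions \ref{prop:sqf} and \ref{prop:cong} and Hensel's lemma.

The indicator function of the first gaps is $1_{M+3}-1_M$. Its sum over a residue class modulo $p$ does not change when an element of $M$ is moved by $p$. So the first gaps of $\kappa$ are congruent to $k_0,k_1,k_2$ in some order. In case (b) two of them differ by at least $p/4$, and \eqref{eq:deg} gives $|\kappa|\ge cp^2$. At most one zero of $W_\kappa$ modulo $p$ is $0$.
\end{proof}

Put
\[
\mu_p=\frac3{2(p-1)}\quad(p\le3h+2),\qquad \mu_p=0\quad(p>3h+2),\qquad \rho(\xi)=\sqrt h+|\xi| .
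\]
Note that $\sum_p\mu_p\log p\le C\log h$.

\begin{prop}\label{prop:sep}
Any two distinct zeros $\xi,\eta$ of $P$ satisfy $|\xi-\eta|\ge c/\rho(\xi)$, and $v_p(\xi-\eta)\le\mu_p$ for all primes $p$. In particular, taking $\eta=-\xi$, we have $v_p(\xi)\le\mu_p$ if $\xi\neq0$.
\end{prop}
\begin{proof}
Near $\xi$ use the variables $\hat t=Lt$, $\hat b=b/L^3$, $\hat x=x/L$ and $\hat y=L(x-\xi)$. The system \eqref{eq:chart} keeps its form, with $a_j$ replaced by $a_j/L^2$ and with $d\hat x/d\hat y=L^{-2}$. A point at which $t$ and $b$ are regular and $t\ne0$ is not a pole of any $f_j$, so it is not a zero of $P$.

In the complex case take $L=\max(\rho(\xi),|b_\xi|^{1/3})$. The coefficients and initial values are then bounded by absolute constants. By Cauchy's theorem the solution is holomorphic and bounded on a disc of fixed radius, where $\hat t=\hat y+O(\hat y^2)$. So the distance $d(\xi)$ to the nearest other zero of $P$ satisfies $1/d(\xi)\le CL$.

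Let $\Theta$ be the maximum of $1/(d(\xi)\rho(\xi))$, attained at $\xi$, and write $\rho=\rho(\xi)$. We may assume $\Theta\ge1$. The zeros within distance $\rho$ of $\xi$ are at least $1/(2\Theta\rho)$ apart. So the $j$-th nearest of them is at distance at least $c\sqrt j/(\Theta\rho)$ from $\xi$. Since $N\le C\rho^4$, formula \eqref{eq:b} gives
\[
|b_\xi|\le C\big(\Theta\rho\sqrt N+N/\rho+\rho^3\big)\le C\Theta\rho^3 .
\]
Therefore $\Theta\le C\Theta^{1/3}$, and $\Theta$ is bounded.

In the $p$-adic case only $p\le3h+2$ needs proof. Let $\nu=\max(0,-v_p(b_\xi)/3)$ and take $v_p(L)=-\nu$. The coefficients and initial values are integral, and hence so are all derivatives of $\hat t$ and $\hat b$ at $\hat y=0$. As $v_p(j!)\le(j-1)/(p-1)$, their Taylor series converge for $v_p(\hat y)>1/(p-1)$, and $v_p(\hat t)=v_p(\hat y)$ there. Thus $v_p(\xi-\eta)\le\nu+1/(p-1)$.

Let $\mu$ be the maximum of $v_p(\xi-\eta)$ over all pairs. By \eqref{eq:b}, $3\nu\le\max(\mu,v_p(2))$. Hence $\mu\le\frac13\max(\mu,v_p(2))+\frac1{p-1}$, which gives $\mu\le\mu_p$.
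\end{proof}

We call a quantity \emph{polylogarithmic} if it is at most a fixed power of $\log h$.

\begin{prop}\label{prop:rep}
Let $\gamma$ be a root of $g\in\Z[x]$, where $g(0)\ne0$ and $\log|g(0)|$ is polylogarithmic. If $h$ is large, then $Q(\gamma)\ne0$, and the family $\big(1/(\xi-\gamma)\big)_{\xi\in Z}$ has height at least $\frac14n\log h$.
\end{prop}
\begin{proof}
Let $\Pi_v(\gamma)$ be the product of the numbers $|\gamma-\xi|_v$, $\xi\in Z$, with a smallest one left out. Consider $\langle\sum_v\log\Pi_v(\sigma\gamma)\rangle$. If $Q(\gamma)=0$, it vanishes by the product formula for $Q'(\gamma)$. Otherwise it equals $\langle\sum_v\log\max_\xi|\sigma\gamma-\xi|_v^{-1}\rangle$, which is at most the height in question. So it suffices to show that $\sum_v\log\Pi_v(\gamma)\ge\frac14n\log h$ for every root $\gamma$ of $g$.

Let $d_1\le\dots\le d_n$ be the complex distances from $\gamma$ to the zeros, and put $\rho=\rho(\gamma)$. Proposition \ref{prop:sep} and $n\le C\rho^4$ give $d_j\ge c\sqrt j/\rho$ for $j\ge2$. Since $Z=-Z$, for $j>n/2$ we also have $d_j\ge|\gamma|$, and the two bounds together give $d_j\ge c\rho$. Hence
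\[
\Pi_\infty(\gamma)\ge c^n\sqrt{\lfloor n/2\rfloor!}\ge(c\sqrt h)^n .
\]
If $p\nmid6g(0)$, then $v_p(\gamma)\le0$, and $\Pi_p(\gamma)\ge1$ by Corollary \ref{cor:units}(a). For the other primes, $\Pi_p(\gamma)\ge p^{-n\mu_p}$ by Proposition \ref{prop:sep}. Finally, $\sum_{p\mid 6g(0)}\mu_p\log p=O(\log\log h)$.
\end{proof}

\section{Functions of small height on the zeros}\label{sec:rigid}

In this section $K$ is one of the following fields: $K=\Q$; or $K=\Q(\xi_0)$ with $\xi_0\in Z^*$, provided that all elements of $Z^*$ are conjugate over $\Q$. The second case will be used only after irreducibility has been deduced from the first.

\begin{thm}\label{thm:rigid}
Let $\varphi:Z\to\Qb$ commute with $\Gal(\Qb/K)$. Put $\Lambda=\log h+\hgt(\varphi)$, and suppose that $h$ is large and $\Lambda\le h^{1/20}$. Then there are polynomials $\alpha\in\C[x]\setminus\{0\}$ and $\beta\in\C[x,b]$, of degree at most $C\Lambda^2$, such that
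\[
\alpha(\xi)\,\varphi(\xi)=\beta(\xi,b_\xi)\qquad\text{for all }\xi\in Z .
\]
\end{thm}
\begin{proof}
Put
\[
F(x)=\sum_{\xi\in Z}\frac{\varphi(\xi)}{x-\xi}\in K(x).
\]
Lemmas \ref{lem:small} and \ref{lem:linear} below give an identity $\alpha(x)F=G(x,f_0,f_1)$, where $\alpha\ne0$ and $G\in R$ have degree at most $C\Lambda^2$. Let $\beta$ be the coefficient of $y^{-1}$ in $\iota_0G$. Its degree is bounded by \eqref{eq:weight}, and taking residues at $\xi$ gives the result.
\end{proof}

Let $V_D\subset\C(x)$ be the span of the monomials of degree at most $D$ in $x,f_0,f_1,F$. Counting poles gives $\dim V_D\le(N+1)D+1$. The first lemma improves on this bound, and it is the only arithmetic step.

\begin{lem}\label{lem:dim}
For every $\varepsilon>0$ there is $c(\varepsilon)>0$ such that, for large $h$,
\[
\dim V_D\le5\varepsilon ND\qquad\text{whenever }1\le D\le c(\varepsilon)h/\Lambda .
\]
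\end{lem}
\begin{proof}
Fix $1\le l\le D$. Form the matrix with one row for each zero $\xi$ of $P$ and one column for each monomial, whose entry is the coefficient of $(x-\xi)^{-l}$. It suffices to show that its rank is less than $r=\lceil4\varepsilon N\rceil$. Indeed, filtering by the largest order of a finite pole then gives $\dim V_D\le D+1+4\varepsilon ND$.

Suppose that $\Delta\ne0$ is a minor of order $r$. Its conjugate $\sigma\Delta$ is a minor of the matrix built from $\sigma F$. Put $B_\infty=h^C$ and $B_p=p^{\mu_p}$. Let $f$ be one of $x,f_0,f_1,\sigma F$. By partial fractions and Proposition \ref{prop:sep}, the $j$-th Taylor coefficient of $(x-\xi)f$ at $\xi$ has absolute value at most $B_v^j\|\sigma\varphi\|_v$. After enlarging $C$, every entry is therefore at most $(B_v\|\sigma\varphi\|_v)^D$, and
\begin{equation}\label{eq:trivial}
|\sigma\Delta|_v\le(B_v\|\sigma\varphi\|_v)^{rD}.
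\end{equation}

We improve this for the primes in the range
\begin{equation}\label{eq:range}
\frac k{J+3/4}\le p\le\frac k{J+1/4},
\end{equation}
where $J$ is a large integer depending only on $\varepsilon$. A zero with $0<v_p(\xi)\le\mu_p$ has degree at least $1/\mu_p$ over $\Qnr$. By Corollary \ref{cor:units}(a), the number of irreducible factors of $P$ over $\Qnr$ is thus at most $3p^2+1+N\mu_p\le\varepsilon N$.

Suppose that $\sigma K\subset\Qnr$. Then each column of the conjugate matrix lists the values, at the zeros of $P$, of an element of the algebra $\Qnr[x]/(P)$. This algebra is a product of at most $\varepsilon N$ totally ramified extensions of $\Qnr$. Define $\theta$ by $p^{\theta}=(B_p\|\sigma\varphi\|_p)^D$. In a factor of degree $m$, the elements of valuation at least $-\theta$ have an integral basis of $m$ consecutive powers of a uniformizer. Their valuations are at least $-\theta+j/m$, for $0\le j<m$.

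Among the $N$ basis vectors obtained in this way, at most $\sum(\varepsilon m+1)\le2\varepsilon N\le r/2$ have $j/m<\varepsilon$. Expanding $\sigma\Delta$ multilinearly in this basis, we gain a factor $p^{-\varepsilon r/2}$ in \eqref{eq:trivial}.

If $K=\Q$, every $\sigma$ has $\sigma K\subset\Qnr$. If $K=\Q(\xi_0)$, then $\sigma\xi_0$ is uniformly distributed on $Z^*$. By Corollary \ref{cor:units}, the proportion of such $\sigma$ is then at least $cp^2/n\ge c/J^2$. By the prime number theorem, the sum of $\log p$ over \eqref{eq:range} is at least $ch/J^2$. The product formula now gives
\[
0\le CrD\Lambda-c\,\varepsilon rh/J^4 .
\]
This is impossible if $c(\varepsilon)$ is small enough.
\end{proof}

We turn to the geometry of \PIV. Let $\K$ be an algebraic closure of $\C(x)$. For $0\ne G\in\K[u_0,u_1]$, let $s_i(G)\in\Z$ be the order of its pole at $t=0$ in the $i$-th system of coordinates, and put $s=s_0+s_1+s_2$. These orders are additive on products. For $G\in R$, the number $s_i(G)$ is also the order of the pole of $\iota_iG$. Part (b) of the next lemma is a case of the theorem of Noumi and Okamoto \cite{NO}.

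\begin{lem}\label{lem:poles}
{\rm(a)} If $G\in\K[u_0,u_1]$ is not constant, then $s(G)\ge1$.

{\rm(b)} If $r\in R\setminus\C[x]$, then $r$ does not divide $\partial r$.
\end{lem}
\begin{proof}
(a) We may assume that $G$ is irreducible, of degree $d$. The $i$-th coordinates arise from three successive blow-ups above a point $p_i$ on the line at infinity of the $(u_0,u_1)$-plane. In the local coordinates $t$ and $u=u_{i+2}/u_i$ at $p_i$, the centres are $u=0$, $u/t=0$ and $u/t^2=-a_{i+2}$, each on $t=0$. Let $m_{i1}\ge m_{i2}\ge m_{i3}$ be the multiplicities there of the curve $G=0$ and its strict transforms. Then
\[
s_i(G)=d-m_{i1}-m_{i2}-m_{i3}.
\]
The points $p_i$ are distinct, so $\sum_im_{i1}\le d$ and $s(G)\ge0$.

Suppose that $s(G)=0$. Then $m_{ij}=m_i$ does not depend on $j$, and $m_0+m_1+m_2=d$. The genus inequality $(d-1)(d-2)\ge3\sum m_i(m_i-1)$ is equivalent to $\sum_{i<j}(m_i-m_j)^2\le2$. So two of the $m_i$ have a common value $m$, and the third is $m$ or $m\pm1$.

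Moreover, every branch at infinity is centred at some $p_i$ and passes through all three centres above it. The orders of $t$ on the branches at $p_i$ add up to $m_i$. The three forms $u_{i+2}\,du_i=-(u/t^2)\,dt/t$ differ by exact forms, because $u_0+u_1+u_2\in\K$. The residue theorem on the normalized curve therefore gives $\sum_im_ia_{i+2}=0$. But this sum is either $3m=d$ or $3m\pm a_j$ for some $j$, and $3\nmid a_j$. This is a contradiction.

(b) Suppose that $\partial r=Gr$. Then $G$ has degree at most $1$ in $u_0,u_1$, so the residues of $\iota_0G,\iota_1G,\iota_2G$ add up to zero. These residues are the numbers $-s_i(r)$, which contradicts (a).
\end{proof}

Let $\Gamma\subset\C^4$ be the curve $(x,u_0,u_1,z)=(x,f_0,f_1,F)$. Its degree is $N+1$, the number of poles of a generic linear function on it.

\begin{lem}\label{lem:zero}
Let $A\in R[z]$ be irreducible of degree $\delta$. Suppose that $A$ vanishes on $\Gamma$ and that $A_z=\partial A/\partial z$ does not. If $G\in R[z]$ has degree at most $D$, vanishes on $\Gamma$ and is not divisible by $A$, then
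\[
N\le\delta D(D+\delta).
\]
Also, if $0\ne G\in R$ has degree at most $D$ and $G(x,f_0,f_1)=0$, then $N\le D(D+1)$.
\end{lem}
\begin{proof}
Let $\Sigma$ be a component of $\{A=G=0\}$ that contains $\Gamma$. It is a surface on which $A_z$ does not vanish identically. So at a generic point of $\Sigma$, the hypersurface $Y=\{A=0\}$ is smooth and its projection to $\C^3$ is \'etale. The image of $\Sigma$ is dense in a surface $r=0$, with $r\in R$ irreducible, and $r$ vanishes to first order along $\Sigma$ in $Y$. Since $x$ is not constant on $\Gamma$, we have $r\notin\C[x]$.

Let $\partial$ act on $R[z]$ through the coefficients, and put
\[
\cD=A_z\,\partial-(\partial A)\,\frac{\partial}{\partial z}.
\]
This vector field is tangent to $Y$ and to $\Gamma$, and it raises degrees by at most $\delta$. By Lemma \ref{lem:poles}(b), $\cD r=A_z\partial r$ does not vanish on $\Sigma$. So if $G|_Y$ has order $m$ along $\Sigma$, then $\cD^mG$ vanishes on $\Gamma$ but not on $\Sigma$. B\'ezout's theorem gives first $m\deg\Sigma\le\delta D$, and then
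\[
N\le(D+m\delta)\deg\Sigma\le\delta D(D+\delta).
\]
The last assertion is the case $F=0$, $A=z$.
\end{proof}

Define $\Phi_m=(\partial+H)^m1\in R$. It has degree at most $3m$, and its restriction to $\Gamma$ is $Q^{(m)}/Q$.

\begin{lem}\label{lem:Phi}
{\rm(a)} The $\Phi_m$ are linearly independent over $\C(x)$, and every nonzero combination $G$ of them has $s(G)\le1$.

{\rm(b)} A nonzero polynomial $\beta\in\C[x,b]$ that vanishes at $(\xi,b_\xi)$ for all $\xi\in Z$ has degree at least $ch$.
\end{lem}
\begin{proof}
In the coordinates with $i=1,2$, every $\Phi_m$ is a polynomial in $x,t,b$. For $i=0$ write
\[
\iota_0H=y^{-1}+\sum_{j\ge0}H_jy^j=\tau'/\tau,\qquad \tau=y+O(y^2).
\]
Then $\iota_0\Phi_m=\tau^{(m)}/\tau$ has at most a simple pole, with residue $\tau^{(m)}(0)$. We have $H_0\in-b_0/3+\C[x_0]$, and $H_j$ has weight at most $j+3$ by \eqref{eq:weight}. So for $m\ge1$,
\[
\tau^{(m)}(0)=mH_0^{m-1}+(\text{terms of weight less than }3(m-1)).
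\]
These residues form a triangular basis of $\C[x_0,b_0]$ over $\C[x_0]$. Since $\Phi_0=1$, part (a) follows.

If $\beta$ has weight $l\le3\deg\beta$, triangularity shows that it is the residue of some $G=\sum_{m\ge1}g_m(x)\Phi_m$ with $\deg g_m+3(m-1)\le l$. Under the hypothesis of (b), the function $\sum g_mQ^{(m)}/Q$ has no finite poles. So it is a polynomial $g(x)$ of degree at most $l$. Lemma \ref{lem:zero}, applied to $G-g\ne0$, gives $N\le(l+3)(l+4)$.
\end{proof}

From now on $A\in R[z]$ is a nonzero polynomial of least degree $\delta$ that vanishes on $\Gamma$. It is irreducible.

\begin{lem}\label{lem:small}
The derivative $A_z$ does not vanish on $\Gamma$, and $\delta\le C\Lambda^2$. Every polynomial of degree at most $ch/\Lambda$ that vanishes on $\Gamma$ is divisible by $A$.
\end{lem}
\begin{proof}
By minimality, $\binom{\delta+3}4=\dim V_{\delta-1}\le\delta(N+1)$, so $\delta^3\le CN$. The last assertion of Lemma \ref{lem:zero} then shows that $A\notin R$. Hence $A_z\ne0$, and by minimality $A_z$ does not vanish on $\Gamma$.

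Let $D$ be the largest integer with $\delta D(D+\delta)<N$. Since $\delta^3\le CN$, we have $D\ge c\delta$, and therefore $cN\le\delta D^2\le N$. By Lemma \ref{lem:zero}, the polynomials of degree at most $D$ that vanish on $\Gamma$ are multiples of $A$. Thus
\[
\dim V_D=\sum_{j=0}^{\min(\delta-1,D)}\binom{D-j+3}3\ge c\,\delta D^3\ge c_1ND
\]
with an absolute constant $c_1>0$. Lemma \ref{lem:dim} with $\varepsilon=c_1/6$ forces $D>ch/\Lambda$. Hence $\delta\le N/D^2\le C\Lambda^2$.
\end{proof}

\begin{lem}\label{lem:linear}
We have $A=\alpha(x)z-G$, with $0\ne\alpha\in\C[x]$ and $G\in R$.
\end{lem}
\begin{proof}
The derivation $\partial$ extends uniquely to the ring $\cO=R[z,1/A_z]/(A)$, as $\cD/A_z$. Restriction to $\Gamma$ is a homomorphism $\cO\to\C(x)$ that takes $\partial$ to $d/dx$. Let $\cO_m$ consist of the elements $G/A_z^m$ with $G\in R[z]$ of degree at most $m(\delta+2)$. Then $1,x,z,H\in\cO_1$, and
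\begin{equation}\label{eq:filt}
\cO_m\cO_l\subset\cO_{m+l},\qquad\partial\cO_m\subset\cO_{m+2},\qquad\dim\cO_m\le C\delta^4m^3 .
\end{equation}
Let $T=C_1\delta^4$, where $C_1$ is a large absolute integer. We have $11T(\delta+2)\le C\Lambda^{10}\le Ch^{1/2}$. So by Lemma \ref{lem:small}, restriction to $\Gamma$ is injective on $\cO_{11T}$.

\emph{Step 1: expansions along a divisor.}
Let $r\in R\setminus\C[x]$ be irreducible, and let $\Omega$ be an algebraic closure of the fraction field of $R/(r)$. The Taylor map
\[
G\mapsto\sum_{j\ge0}(\partial^jG\bmod r)\,\frac{y^j}{j!}
\]
is a homomorphism $R\to\Omega[[y]]$ that takes $\partial$ to $d/dy$. By Lemma \ref{lem:poles}(b), the image of $r$ has order $1$. So the order of the image of any $G$ is the multiplicity of $r$ in $G$. Each root of $A$ in the field of Puiseux series over $\Omega$ extends this map to a differential embedding of $\cO$. We claim that all these roots lie in $\Omega[[y]]$.

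Suppose that a root, which we identify with $z$, does not. Let $\gamma$ be its least exponent outside $\Nz$. Then $\gamma\le2\delta^2$. To see this we may assume $\gamma>0$. A conjugate root $\tilde z$ then has $\operatorname{ord}(z-\tilde z)=\gamma$, and $A(z)=A(\tilde z)=0$ implies $\operatorname{ord}A_z(z)\ge\gamma$. So the resultant of $A$ and $A_z$ has order at least $\gamma$. It is a nonzero element of $R$ of degree at most $2\delta^2$, which gives the bound.

Put $\Psi_l=(\partial+H)^lz$. Writing $H=\tau'/\tau$ with $\tau\in1+y\Omega[[y]]$, we have $\Psi_l=(\tau z)^{(l)}/\tau$. The least exponent of $\tau z$ outside $\Nz$ is again $\gamma$. Hence
\begin{equation}\label{eq:ord}
\operatorname{ord}\Psi_l=\gamma-l\qquad(l\ge T).
\end{equation}

\emph{Step 2: counting functions.}
The elements $x^j\Phi_m$ with $0\le j,m<T$ span a space of dimension $T^2$. Suppose that $G\ne0$ in this space is divisible by $r$. Then $s(G/r)\le0$ by Lemmas \ref{lem:poles}(a) and \ref{lem:Phi}(a), so $G/r\in\C[x]$. The multiples of $r$ in the space are thus proportional over $\C(x)$, and form a subspace of dimension at most $T$. Choose a complement $E$. Its nonzero elements have order $0$, so by \eqref{eq:ord} the sum
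\[
E'=\sum_{T\le l<2T}E\,\Psi_l\subset\cO_{7T}
\]
is direct. It has dimension at least $T^3-T^2$.

On $\Gamma$ we have $\Phi_m=Q^{(m)}/Q$ and $\Psi_l=(QF)^{(l)}/Q$, where $QF$ is a polynomial of degree less than $n$. So the elements of $E'$ restrict to rational functions that have at most double finite poles and are $O(x^{T-1})$ at infinity. Let $E''$ be a complement in $E'$ of those that restrict to polynomials. Then $\dim E''\ge T^3-T^2-T$.

For a nonzero element of $E''$, the derivative of order $2j$ has on $\Gamma$ a finite pole of order $2j+1$ or $2j+2$, and none of higher order. Hence $\sum_{j<T}\partial^{2j}E''\subset\cO_{11T}$ has dimension $T\dim E''\ge T^4/2$. For large $C_1$ this contradicts \eqref{eq:filt}, and the claim is proved.

\emph{Step 3: the covering is trivial.}
The claim holds for every $r$. It shows that $z$ is integral over $\C(x)[u_0,u_1]$, and that the field it generates is unramified at every prime of height one. By purity of the branch locus \cite[Exp.~X]{SGA}, the normalization in this field is a finite \'etale covering of the affine plane over $\C(x)$. The affine plane over an algebraically closed field of characteristic zero is simply connected, so the covering splits over $\K$. By Gauss's lemma,
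\[
A=\alpha(x)\prod_{j=1}^m(z-G_j),\qquad \alpha\in\C[x],\quad G_j\in\K[u_0,u_1].
\]
As $A$ is irreducible, $\Gal(\K/\C(x))$ permutes the $G_j$ transitively. We have $F=G_j(f_0,f_1)$ for some $j$, and hence for all $j$, because $F,f_0,f_1\in\C(x)$. So $A(x,f_0,f_1,z)=\alpha(x)(z-F)^m$. Since $A_z$ does not vanish on $\Gamma$, we conclude that $m=1$.
\end{proof}

This completes the proof of Theorem \ref{thm:rigid}.

\begin{cor}\label{cor:stable}
If $h$ is large and $S\subset Z$ is stable under $\Gal(\Qb/K)$, then $S$ or $Z\setminus S$ has at most $C\log^2h$ elements.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:rigid} to the indicator function of $S$, which has height $0$. The polynomial $\beta(\beta-\alpha)$ vanishes at every $(\xi,b_\xi)$, so it is zero by Lemma \ref{lem:Phi}(b). If $\beta=0$, then $\alpha$ vanishes on $S$. If $\beta=\alpha$, then $\alpha$ vanishes on $Z\setminus S$.
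\end{proof}

\section{Application to irreducibility}\label{sec:irr}

Let $Q^*=Q$ if $n$ is even and $Q^*=Q/x$ if $n$ is odd. Since $Q$ is squarefree and even or odd, $Q^*(0)\ne0$.

\begin{thm}\label{thm:irr}
For all but finitely many pairs $(\ell_1,\ell_2)$, the polynomial $Q^*_{\ell_1,\ell_2}$ is irreducible over $\Q$.
\end{thm}
\begin{proof}
Suppose that $h$ is large and that $Q^*$ is a product of two nonconstant monic polynomials in $\Z[x]$. By Corollary \ref{cor:stable} with $K=\Q$, one of them, say $g$, has degree at most $C\log^2h$. Its roots have modulus at most $2n$, so $\log|g(0)|\le C\log^3h$. By Proposition \ref{prop:rep}, no root of $g$ is a zero of $Q$. This is a contradiction.
\end{proof}

The theorem applies equally to $W_1$ and $W_2$. So, with finitely many exceptions, the nonzero poles of an Okamoto solution $f_i$ of \eqref{eq:piv} form exactly two Galois orbits, distinguished by the residue $\pm1$.

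\section{Application to Galois groups}\label{sec:gal}

Summing the contents of the partition $\lambda$ of $\MO(\ell_1,\ell_2)$, we find from \eqref{eq:char} that the coefficient of $x^{n-2}$ in $Q$ is
\[
\tfrac16(\ell_1+\ell_2+1)(2\ell_1-\ell_2)(2\ell_2-\ell_1+1).
\]
It vanishes exactly when $\ell_2=2\ell_1$ or $\ell_1=2\ell_2+1$. In these cases the first gaps form an arithmetic progression, so $\lambda$ is self-conjugate and $Q^*\in\Z[x^4]$. With $e$ as in the introduction, we therefore have $Q^*=q(x^e)$, and $Q^*\in\Z[x^4]$ only if $e=4$.

\begin{thm}\label{thm:gal}
For all but finitely many pairs $(\ell_1,\ell_2)$, the Galois group of $q$ over $\Q$ is the alternating or the symmetric group of degree $d=\deg q$.
\end{thm}

The proof uses one auxiliary prime and two lemmas. By the prime number theorem modulo $3$, for large $h$ there is a prime
\[
p\equiv k\pmod3,\qquad 0.999\,k<p<k .
\]
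Then $k-3\in M$ and $k-3-p\notin M$. In forming the $p$-core of $M$, only elements of $[p,k)$ can move, each at most once. So the number $w$ of moves satisfies $1\le w\le k/1000$. By Propositions \ref{prop:sqf} and \ref{prop:cong}, either $pw$ or $pw+1$ zeros of $Q$ are nonunits at $p$. In view of \eqref{eq:deg},
\begin{equation}\label{eq:aux}
0<\#\{\xi\in Z^*:v_p(\xi)>0\}<|Z^*|/10 .
\end{equation}

\begin{lem}\label{lem:blocks}
For large $h$ there is a Galois-invariant partition of $Z^*$ into blocks of a common size $m\le C\log^2h$, which $\Gal(\Qb/\Q)$ permutes doubly transitively. Each block is stable under multiplication by the $e$-th roots of unity.
\end{lem}
\begin{proof}
By Theorem \ref{thm:irr} we may apply Corollary \ref{cor:stable} with $K=\Q(\xi)$, for any $\xi\in Z^*$. Let $m_0=C\log^2h$ be the bound there. If all orbits of $\Gal(\Qb/K)$ on $Z$ had size at most $m_0$, some union of them would have size in $(m_0,2m_0]$, which is impossible. So there is an orbit of size greater than $m_0$, and it has size at least $n-m_0$.

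For $\xi,\eta\in Z^*$ write $\xi\sim\eta$ if $[\Q(\xi,\eta):\Q(\xi)]\le m_0$. This relation is Galois-invariant. It is symmetric because $\xi$ and $\eta$ have the same degree, and it is transitive because $m_0^2<n-m_0$. We take its classes as blocks. The complement in $Z^*$ of the block of $\xi$ is the large orbit of the stabilizer of $\xi$, which gives double transitivity. The last assertion holds because the $e$-th roots of unity preserve $Z^*$ and have degree at most $2$.
\end{proof}

\begin{lem}\label{lem:m}
For large $h$ we have $m=e$.
\end{lem}
\begin{proof}
Put $\pi(\xi)=\prod_{\eta\sim\xi}\eta$ for $\xi\in Z^*$, and $\pi(0)=1$ if $0\in Z$. By \eqref{eq:char} and Proposition \ref{prop:sep}, the families $(\xi)$ and $(1/\xi)$ on $Z^*$ have height $O(\log h)$. So $\pi$ and $1/\pi$ have height $O(\log^3h)$. Theorem \ref{thm:rigid} with $K=\Q$ gives relations $\alpha_1\pi=\beta_1$ and $\alpha_2/\pi=\beta_2$ of polylogarithmic degree. By Lemma \ref{lem:Phi}(b), $\beta_1\beta_2=\alpha_1\alpha_2$ identically. Hence $\beta_1$ does not involve $b$.

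Write $\beta_1/\alpha_1=g_1/g_2$ in lowest terms. It is the only rational function of at most its degree that agrees with $\pi$ on three quarters of $Z^*$. It is therefore fixed by every automorphism of $\C$, and we may take $g_1,g_2\in\Z[x]$ with no common integer factor. By Theorem \ref{thm:irr},
\[
g_2(\xi)\,\pi(\xi)=g_1(\xi)\qquad\text{for all }\xi\in Z^*.
\]
These linear equations determine the coefficients of $g_1,g_2$ up to a common scalar. By Cramer's rule the coefficients have polylogarithmic height. The same then holds for the polynomials $g_3,g_4\in\Q[x]$ of least degree with $g_1g_3+g_2g_4=1$.

Suppose that $g_1$ has a root $\gamma\ne0$, and put $\tilde g=g_1/(x-\gamma)$. Then
\[
\frac1{\xi-\gamma}=\tilde g(\xi)\Big(g_3(\xi)+\frac{g_4(\xi)}{\pi(\xi)}\Big),\qquad\xi\in Z^*.
\]
This family has polylogarithmic height, and so does $1/\gamma$. That contradicts Proposition \ref{prop:rep}. The same argument applies to $g_2$. Hence $\pi(\xi)=a\xi^j$ for some $a\in\Q^*$ and $j\in\Z$.

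By \eqref{eq:aux}, some block contains a nonunit at $p$. For this block $0<v_p(\pi)\le m\mu_p<1$, so $\pi$ is not rational there and $j\ne0$. Since $\pi$ is constant on blocks, the ratio of two elements of a block is a root of unity. Thus $m\,v_p(\xi)=v_p(a)+j\,v_p(\xi)$ for all $\xi\in Z^*$. Both units and nonunits occur, so $j=m$. The block of $\xi$ therefore consists of the $m$ numbers $\zeta\xi$ with $\zeta^m=1$.

It follows that $Z$ is stable under a primitive $m$-th root of unity $\zeta$. Comparing \eqref{eq:locus} at $\xi$ and at $\zeta\xi$ gives $\zeta^4=1$. So $e\mid m\mid4$. If $m=4$, then $Q^*\in\Z[x^4]$ and $e=4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gal}]
By the two lemmas, the blocks correspond to the roots $\xi^e$ of $q$, and the Galois group of $q$ is doubly transitive. Consider the inertia group at the auxiliary prime $p$. By Corollary \ref{cor:units}(a), it fixes every root that is a unit. It does not fix a nonunit root, because then $0<v_p(\xi^e)<1$. By \eqref{eq:aux}, the Galois group thus contains a nontrivial element that moves fewer than $d/10$ roots.

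Bochert's theorem \cite[\S5.4]{DM} implies that, in a doubly transitive group of large degree $d$ that does not contain the alternating group, every nontrivial element moves at least $d/5$ points. So the Galois group contains the alternating group.
\end{proof}

In particular, the generalized Okamoto polynomials give a two-parameter family of explicit number fields of degree $d$ with Galois group $A_d$ or $S_d$. By Proposition \ref{prop:sqf}, all their ramified primes are at most $3h+2=O(\sqrt d)$.

\end{document}
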